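# Kurokawa–Mizumoto congruences without a hypothesis on Fourier coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a level one eigenform of weight $k+\nu$, with $k\ge6$. We prove that a prime above $p>2k+\nu-2$ dividing the normalized value $L(k-1,f,\mathrm{St})$ gives a congruence between the Klingen–Eisenstein series of $f$ and a Siegel cusp form of weight $\det^k\otimes\mathrm{Sym}^\nu$. We also prove that this $L$-value divides the index of the Eisenstein ideal. The only primes excluded are Eisenstein primes of $f$ that divide three specified Bernoulli numbers. Earlier theorems assumed that some Fourier coefficient is nonzero modulo $p$.

## 1. Introduction

Let $k\ge6$ and $\nu\ge0$ be even, and put $\kappa=k+\nu$ and $e(x)=e^{2\pi ix}$. Let $f=\sum a_re(r\tau)\in S_\kappa(\mathrm{SL}_2(\mathbb Z))$ be a normalized eigenform. Write $S_{k,\nu}$ for the space of cusp forms of weight $\det^k\otimes\mathrm{Sym}^\nu$ on $\mathrm{Sp}_4(\mathbb Z)$. The Klingen–Eisenstein series $[f]$ of this weight has $T(\ell)$-eigenvalue $(1+\ell^{k-2})a_\ell$. Put

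$$\mathbb L_f=\Gamma_{\mathbb C}(k-1)\,\Gamma_{\mathbb C}(2k+\nu-2)\,\frac{L(k-1,f,\mathrm{St})}{\langle f,f\rangle}.$$

Following examples of Kurokawa and Mizumoto, it is conjectured that $[f]$ is congruent to a cusp form modulo every large prime dividing $\mathbb L_f$ ([BFG, Conjecture 10.6], [T, §3]).

### Previous results

The best general results I know are those of:

- Katsurada–Mizumoto [KM], for $\nu=0$;
- Takeda [T], for $\nu>0$ and $p\ge2\kappa-3$ (with a variant of this bound);
- Berger–Brown–Klosin [BBK], for $\nu=0$ and $p>4k-7$.

Each assumes a form of the following hypothesis, which has to be checked case by case.

**(F)** Some Fourier coefficient of $\mathbb L_f\cdot[f]$ with positive definite index is not divisible by the prime.

Takeda needs further hypotheses to make the congruent form cuspidal and to treat prime powers. A condition like (F) also occurs in recent Hermitian work (see [T2]). For lifts between arbitrary degrees, the setting of [KM], such a condition cannot always be dropped; see the remark after the main theorem of [T]. We remove it for the lift from degree one to degree two.

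### The theorem

Fix an isomorphism $\mathbb C\cong\overline{\mathbb Q}_p$. Let $R$ be the valuation ring, $\mathfrak m$ its maximal ideal and $\mathrm{ord}$ the valuation. Write $x\sim y$ if $xR=yR$. Let $\Omega_f$ generate the $R$-module $\{\langle h,f\rangle:h\in S_\kappa(R)\}$, and put

$$\Lambda_f=\frac{L(k-1,f,\mathrm{St})}{\pi^{\kappa+2k-3}\,\Omega_f}.$$

The number $c_f=\langle f,f\rangle/\Omega_f\in R$ is the congruence number of $f$. For $p>2k+\nu-2$ we have $\Lambda_f\sim c_f\mathbb L_f$, so $\mathrm{ord}\,\Lambda_f\ge\mathrm{ord}\,\mathbb L_f$.

Let $\mathcal H$ be the Hecke algebra of $\mathrm{Sp}_4(\mathbb Z)$ over $R$, away from $p$. A similitude $\gamma$ with multiplier $\mu>0$ always acts through $\gamma/\sqrt\mu$. This changes the usual operators only by units. Let $\theta_f:\mathcal H\to R$ be the eigensystem of $[f]$.

**Theorem.** *Let $p>2k+\nu-2$. Assume that*

$(*)$ *the residual Galois representation $\bar\rho_f$ is irreducible, or $p$ does not divide all three numerators of $B_{\nu+2}$, $B_{k+\nu}$, $B_{2k+\nu-2}$.*

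*Suppose $\mathrm{ord}\,\Lambda_f>0$, which holds in particular if $\mathrm{ord}\,\mathbb L_f>0$. Then:*

**(a)** *There is a cuspidal eigenform $F\in S_{k,\nu}$ whose $T(m)$-eigenvalue is congruent to that of $[f]$ modulo $\mathfrak m$ for every $m\ge1$.*

**(b)** *The map $\theta_f:\mathcal H\to R/\Lambda_f$ factors through the image of $\mathcal H$ in $\mathrm{End}(S_{k,\nu})$.*

**(c)** *Let $\theta_1,\dots,\theta_s$ be the distinct eigensystems of $\mathcal H$ on $S_{k,\nu}$, and put $d_i=\min_T\mathrm{ord}(\theta_i(T)-\theta_f(T))$. Then $\sum d_i\ge\mathrm{ord}\,\mathbb L_f+\mathrm{ord}\,c_f$. In particular, if only one $\theta_i$ is congruent to $\theta_f$, that congruence holds modulo $\Lambda_f$.*

Thus (F) is unnecessary, the congruent form is always cuspidal, and the modulus gains the factor $c_f$. Condition $(*)$ is automatic for $\nu\le8$. We do not treat $k=4$ or the primes violating $(*)$. We also do not claim that a single eigenform always realizes the full modulus.

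### Method

We replace $[f]$ by an Eisenstein class in coherent $H^2$ with the same eigenvalues. As in Harder's approach to congruences, it suffices to show that this class has a denominator. We detect the denominator by restricting to a product of modular curves, as [H3] and [LPSZ] do for cusp forms. The resulting period is a triple product $L$-value divided by $L(k-1,f,\mathrm{St})$. Its numerator has enough free parameters to be made a unit.

From now on $p>2k+\nu-2$. In particular $p\ge11$ and $p>\kappa$.

## 2. Non-vanishing modulo $p$

### 2.1. Periods

Let $\Gamma=\mathrm{SL}_2(\mathbb Z)$, and let $V$ be the dual of the module of polynomials in $z$ of degree at most $\kappa-2$. Put $\mathbf H=H^1_{\rm par}(\Gamma,V(R))=\mathbf H^+\oplus\mathbf H^-$. Since $p>\kappa$, we have the following standard facts (see [Hi]):

- $V(\overline{\mathbb F}_p)$ is irreducible;
- $\mathbf H$ is free and is the image of the $V(R)$-valued modular symbols;
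- $\mathbf H/\mathfrak m$ injects into $H^1(\Gamma,V(\overline{\mathbb F}_p))$;
- cup product pairs $\mathbf H^+$ perfectly with $\mathbf H^-$.

Let $\Phi_f\{x,y\}(P)=\int_x^yf(z)P(z)\,dz$. Write the class of $\Phi_f^\pm$ as $\Omega^\pm\delta^\pm$, with $\delta^\pm\in\mathbf H^\pm$ primitive. The Eichler–Shimura formula gives $\Omega^+\Omega^-(\delta^+,\delta^-)\sim\langle f,f\rangle$.

**Lemma 2.1.** $\Omega_f\in\Omega^+\Omega^-R$.

*Proof.* Let $\mathbf T$ be the Hecke algebra of $S_\kappa(\mathbb Z_p)$. For $p>\kappa$, the module $S_\kappa(\mathbb Z_p)$ is the last filtration step of the Fontaine–Laffaille module of $H^1_{\rm par}(\Gamma,V(\mathbb Z_p))$, compatibly with Hecke operators ([FJ], [DFG, §1]).

An element of $\mathbf T[1/p]$ preserving $\mathbf H^+$ also preserves the dual lattice $\mathbf H^-$. By functoriality it then preserves $S_\kappa(\mathbb Z_p)$, so it lies in $\mathbf T$. Thus $\mathbf T\otimes R$ is saturated in $\mathrm{End}(\mathbf H^+)$. Dually, the forms

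$$h_{x,y}=\sum_r(T_rx,y)\,e(r\tau)\qquad(x\in\mathbf H^+,\ y\in\mathbf H^-)$$

span $S_\kappa(R)$. The coefficient of $f$ in $h_{x,y}$ is $(x,\delta^-)(\delta^+,y)/(\delta^+,\delta^-)$. Hence $\langle h_{x,y},f\rangle\in\Omega^+\Omega^-R$. ∎

### 2.2. Twists of 3-power conductor

We need several twisted $L$-values to be units at once, at the given prime $p$. For related results see [AS] and [KS]. The Galois averaging in Step 1 below goes back to Washington and is also used in [KS].

**Proposition 2.2.** *Let $m$ be sufficiently large. For every primitive character $\chi$ modulo $Q=3^{m!}$ and every $0\le j\le\kappa-2$,*
$$L(j+1,f,\chi)\sim\pi^{j+1}\Omega^\pm,\qquad\text{where }\pm1=(-1)^j\chi(-1).$$

*Proof.* Lift $\delta^\pm$ to an integral modular symbol $\Phi$ of sign $\pm$. For $x\in\mathbb Z[1/3]$ put $\sigma(x)=\Phi\{\infty,x\}((z-x)^j)$. This function has period $1$ and parity $\chi(-1)$.

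The difference $\Phi-\Phi_f^\pm/\Omega^\pm$ is a boundary symbol. Its contribution to $\sigma(x)$ depends only on the denominator of $x$. Birch's formula therefore gives

$$\sum_{a\bmod Q}\bar\chi(a)\sigma(a/Q)\sim\frac{L(j+1,f,\chi)}{\pi^{j+1}\Omega^\pm}.$$

Suppose that, for a fixed $j$ and a fixed sign, such a sum lies in $\mathfrak m$ for infinitely many $m$. Reduce $\Phi$ modulo $\mathfrak m$. It takes values in $V(\mathbb F)$ for some finite field $\mathbb F\supset\mu_3$. Let $3^r$ be the order of $\mu_{3^\infty}(\mathbb F)$.

*Step 1: averaging.* Replace $a$ by $ab$, with $b$ prime to $3$, and use parity to restrict to $a\equiv1\pmod3$. Then take the trace from $\mathbb F(\chi)$ to $\mathbb F$. This extension has $3$-power degree, and the trace kills every $3$-power root of unity outside $\mathbb F$. We obtain

$$\sum_{i\bmod3^r}\zeta^i\,\sigma(b/Q+bi/3^r)=0,\qquad\zeta=\bar\chi(1+Q/3^r).$$

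The root $\zeta$ has order $3^r$. Passing to a subsequence, we may assume it is independent of $m$.

Put $\psi(x)=\Phi\{\infty,x\}(z^j)$. There is a homomorphism $\phi:\Gamma(p)\to\mathbb F$ with $\psi(\gamma x)=\psi(x)+\phi(\gamma)$.

Put $\Gamma_s=\Gamma(3^sp)$, and call an element of $\varinjlim_s\mathrm{Hom}(\Gamma_s,\mathbb F)$ a *germ*. The group
$$\Delta=\ker\big(\mathrm{SL}_2(\mathbb Z[1/3])\to\mathrm{SL}_2(\mathbb F_p)\big)$$
acts on germs by $(\phi|g)(\gamma)=\phi(g\gamma g^{-1})$. Write $\mathbf n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. For $\xi\in\mathbb F$ of order $3^r$, put

$$\psi_\xi(x)=\sum_{i\bmod3^r}\xi^i\psi(x+pi/3^r),\qquad\phi_\xi=\sum_{i\bmod3^r}\xi^i\,\phi|\mathbf n(pi/3^r).$$

Then $\psi_\xi$ has period $p$, and $\psi_\xi(\gamma x)=\psi_\xi(x)+\phi_\xi(\gamma)$ for $\gamma\in\Gamma_{2r}$.

Choose $b_0$ with $\xi^{b_0}=\zeta^p$. Since $\sigma=\psi$ on $p\mathbb Z[1/3]$, the averaged relation gives, for infinitely many $m$,

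$$\psi_\xi(b/Q)=0\quad\text{for all }b\in p\mathbb Z\text{ with }b\equiv b_0\pmod{3^r}.\tag{2.1}$$

*Step 2: the germ of $\phi_\xi$ is zero.* Put $M=3^{2r}p$ and $\gamma_0=\left(\begin{smallmatrix}1&0\\M&1\end{smallmatrix}\right)$. Choose $y,u_0\in p\mathbb Z[1/3]$ with

$$y+1/M\in b_0+3^r\mathbb Z_3,\qquad u_0\in\frac1{M(My+1)}+\mathbb Z_3.$$

The $3$-adic valuation of $u_0$ is $-4r$. Fix a large $s$, and let $\gamma\in\Gamma_s\gamma_0$ have bottom row $(c,d)$. Put

$$b=y+\frac{d(1-Q)}c,\qquad u=\frac{1-Q}{c(cy+d)}.$$

As $m\to\infty$, the integer $1-Q$ tends $3$-adically to $1$ and becomes divisible by any given integer prime to $3$. So for $m$ large in terms of $\gamma$, the number $b$ satisfies the conditions of (2.1), and $u\in u_0+p\mathbb Z$.

Also $cb+dQ=cy+d$, which gives $\gamma(b/Q)=\gamma y+u$. Therefore

$$\psi_\xi(\gamma y+u_0)=\phi_\xi(\gamma)\qquad\text{for all }\gamma\in\Gamma_s\gamma_0.$$

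Subtract the case $\gamma=\gamma_0$ from the case $\gamma=\delta\gamma_0$. The result is
$$\phi_\xi\big(\mathbf n(u_0)\,\delta\,\mathbf n(-u_0)\big)=\phi_\xi(\delta)\qquad(\delta\in\Gamma_s).$$
So the germ of $\phi_\xi$ is fixed by $\mathbf n(u_0)$ and by $\mathbf n(p)$, hence by $\mathbf n(p/3^r)$. But $\mathbf n(p/3^r)$ multiplies it by $\xi^{-1}\ne1$. Hence it is zero.

*Step 3: Ihara's argument.* Step 2 holds for every $\xi$ of order $3^r$. By Fourier inversion, the germ of $\phi$ is fixed by $\mathbf n(p/3)$. It is also fixed by $\Gamma(p)$. These generate $\Delta$, because $\mathrm{SL}_2(\mathbb Z_3)$ is a maximal subgroup of $\mathrm{SL}_2(\mathbb Q_3)$.

The action on the Bruhat–Tits tree gives $\Delta=\Gamma(p)*_B\Gamma'$, where $\Gamma'$ stabilizes an adjacent vertex and $B=\Gamma(p)\cap\Gamma'$. The $3$-adically open subgroups of $\Gamma'$ and of $B$ have index prime to $p$. So the invariant germ extends uniquely to a homomorphism on $\Gamma'$, which agrees with $\phi$ on $B$. Thus $\phi$ extends to $\Delta$.

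By the congruence subgroup property of $\mathrm{SL}_2(\mathbb Z[1/3])$ [Se], $\ker\phi$ is a congruence subgroup. It contains all $\Gamma$-conjugates of $\mathbf n(p)$, since each of them fixes a cusp. By Wohlfahrt's theorem [W] it contains $\Gamma(p)$. So $\phi=0$.

The values of the cocycle $\gamma\mapsto\Phi\{\infty,\gamma\infty\}$ on $\Gamma(p)$ therefore span a subrepresentation of $V(\mathbb F)$ that annihilates $z^j$. By irreducibility they vanish. So the cocycle factors through $\mathrm{SL}_2(\mathbb F_p)$. It vanishes on the Sylow $p$-subgroup $\langle\mathbf n(1)\rangle$, so it is a coboundary. This contradicts the primitivity of $\delta^\pm$. ∎

### 2.3. An auxiliary cusp form

Let $\epsilon$ be the quadratic character modulo $3$. Fix a prime $\ell_0\equiv-1\pmod{3p}$ and put $\Sigma=\{3,\ell_0\}$. A superscript $\Sigma$ omits the Euler factors at $\Sigma$. Let $E$ be the Eisenstein series of weight $\nu+1$ and level $3$ with $L(s,E)=\zeta(s)L(s-\nu,\epsilon)$.

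There is a cuspidal newform $g$ of weight $\nu+1$, character $\epsilon$ and level dividing $3\ell_0^2$, whose eigenvalues outside $\Sigma$ are congruent to those of $E$.

- If $\nu=0$, take the theta series of a ring class character of $\mathbb Q(\sqrt{-3})$ of order $p$ and conductor $\ell_0$. One exists because the ring class number is $(\ell_0+1)/3$.
- If $\nu>0$, we use a congruence of local origin, as in [DF]. At each cusp, the constant terms of $E(\tau)$ and $E(\ell_0\tau)$ differ by a factor $1$ or $\epsilon(\ell_0)\ell_0^{-\nu-1}\equiv1$. So $E(\tau)-E(\ell_0\tau)$ is a nonzero cusp form modulo $p$. Its weight is at least $3$, and the group of diamond operators has order prime to $p$. The Deligne–Serre lifting lemma gives $g$.

For $\chi$ as in Proposition 2.2, put
$$g_\chi=\sum_{(r,3\ell_0)=1}\chi(r)a_r(g)e(r\tau),$$
and define $E_\chi$ in the same way. These forms are congruent modulo $\mathfrak m$. They have character $\eta=\epsilon\chi^2$ on $\Gamma_0(N_0)$, for a suitable power $N_0$ of $3\ell_0$.

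**Proposition 2.3.** *For large $m$ and every primitive $\chi$ modulo $3^{m!}$,*
$$L^\Sigma(\kappa-1,f\times g_\chi)\sim\pi^{\kappa+k-2}\,\Omega_f.$$

*Proof.* Regard $\eta$ as a character modulo $N_0$, and put
$$G=\frac{(k-2)!}{(2\pi i)^{k-1}}\sum_{c,d\in\mathbb Z}\eta(d)(N_0c\tau+d)^{1-k}.$$
Its Fourier coefficients lie in $R$, since $p>k$ and $p\nmid N_0$. It vanishes at every cusp of $\Gamma_0(N_0)$ other than $\infty$.

So for $h\in\{g_\chi,E_\chi\}$, the trace of $hG$ to level one lies in $S_\kappa(R)$. The two numbers $\langle\mathrm{Tr}(hG),f\rangle/\Omega_f$ thus lie in $R$ and are congruent modulo $\mathfrak m$. The Rankin–Selberg formula [Sh, §2] gives

$$\langle\mathrm{Tr}(hG),f\rangle\sim\pi^{2-\kappa-k}L^\Sigma(\kappa-1,f\times h).$$

For $h=E_\chi$, the $L$-value is $L^\Sigma(\kappa-1,f,\chi)\,L^\Sigma(k-1,f,\chi\epsilon)$. The Euler factors at $\ell_0$ are units for large $m$, because the order of $\chi(\ell_0)$ modulo $\mathfrak m$ tends to infinity. By Proposition 2.2, the number attached to $E_\chi$ is $\sim\Omega^+\Omega^-/\Omega_f$. It lies in $R$, so Lemma 2.1 shows that it is a unit. Hence the number attached to $g_\chi$ is a unit too. ∎

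## 3. The Eisenstein form

Let $e_1,e_2,e_1',e_2'$ be the standard symplectic basis of $\mathbb Q^4$. For $Z=\left(\begin{smallmatrix}\tau_1&z\\z&\tau_2\end{smallmatrix}\right)\in\mathfrak H_2$, write $y_i=\mathrm{Im}\,\tau_i$ and $t=\det(\mathrm{Im}\,Z)/y_1$. Let $\mathbb E$ be the Hodge bundle, and put

$$n=\kappa+k-4,\qquad\mathcal W=\mathrm{Sym}^n\mathbb E\otimes(\det\mathbb E)^{4-k}.$$

A section of $\mathcal W$ is a function $F(Z)$ with values in homogeneous polynomials of degree $n$ in $u=(u_1,u_2)$. The automorphy factor $A$ acts by $P(u)\mapsto\det(A)^{4-k}P(uA)$.

Define a $\mathcal W^\vee$-valued $(3,2)$-form by

$$\mathcal E_0(F)=\overline{f(\tau_1)}\;y_1^{\kappa-3}\;F(Z)\big(1,\mathrm{Im}(z)/y_1\big)\;d\tau_1\,dz\,d\tau_2\,d\bar\tau_1\,d\bar z.\tag{3.1}$$

Here $F(Z)(1,\mathrm{Im}(z)/y_1)\,u_1^n$ is the orthogonal projection of $F$ to $\mathbb Cu_1^n$ for the invariant metric. The vector $u_1^n$ has norm $y_1^{\kappa/2}t^{(4-k)/2}$. The stabilizer of $e_2$ preserves this line and acts on it with weight $\kappa$. The following properties are then immediate.

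- $\mathcal E_0$ is invariant under the stabilizer of $\lambda_0=\mathbb Qe_2$ in $\mathrm{Sp}_4(\mathbb Z)$, and under the real unipotent radical of that parabolic.
- The push-forward of $\mathcal E_0$ by $\mathrm{diag}(1,a,1,a^{-1})$ is $a^{-k}\mathcal E_0$.
- The norm of $\mathcal E_0$ is a constant times $|f(\tau_1)|y_1^{\kappa/2}t^{k/2}$.
- $\bar\partial\mathcal E_0=0$, since the coefficients of $\mathcal E_0$ do not involve $\tau_2$.

For a line $\lambda=\gamma\lambda_0$ with $\gamma\in\mathrm{Sp}_4(\mathbb Z)$, put $\mathcal E_\lambda=\gamma_*\mathcal E_0$. For a function $w$ on lines that depends only on their reduction modulo some integer, put

$$\mathcal E_w=\sum_{\lambda\in\mathbb P^3(\mathbb Q)}w(\lambda)\,\mathcal E_\lambda.$$

Write $\mathcal E$ for the case $w=1$. The coefficients of $\mathcal E_w$ are Klingen–Eisenstein series, absolutely convergent because $k>4$. So $\mathcal E_w$ is $\bar\partial$-closed and has uniform moderate growth. The form $\mathcal E$ has the same spherical finite components as $[f]$, so its eigensystem is $\theta_f$.

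**Lemma 3.1.** *If $w(\lambda)=0$, the constant term of $\mathcal E_w$ along the parabolic stabilizing $\lambda$ is zero.*

*Proof.* We may assume $\lambda=\lambda_0$. By [MW, II.1.7], the constant term is $w(\lambda_0)\mathcal E_0+\Xi$, where $\Xi$ is the intertwining term. It has the opposite exponent: $t^{(4-k)/2}$ in place of $t^{k/2}$. On the Levi factor $\mathrm{SL}_2(\mathbb R)$, its coefficients lie in the automorphic representation of $f$. Their $\mathrm{SO}(2)$-weights therefore have absolute value at least $\kappa$.

At the point $Z=i1_2$, the weights of $\mathcal W^\vee$, $\wedge^{3,0}$ and $\wedge^{0,2}$ lie in $[-\kappa,k-4]$, $\{3\}$ and $[-3,-1]$ respectively. So the tensor product has weights in $[-\kappa,k-2]$, and $-\kappa$ occurs once. Only this component of $\Xi$ can be nonzero.

Hence $\Xi=t^{2-k}\mathcal E_0'$, where $\mathcal E_0'$ is (3.1) with $\bar f$ replaced by some smooth function of $\tau_1$. Both $\Xi$ and $\mathcal E_0'$ are $\bar\partial$-closed, so $\bar\partial t\wedge\mathcal E_0'=0$. Since $\partial t/\partial\bar\tau_2\ne0$, we get $\mathcal E_0'=0$. ∎

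For a finite set $\Sigma$ of primes different from $p$, put $P_\Sigma=\prod_{\ell\in\Sigma}L_\ell(k-1,f,\mathrm{St})^{-1}$.

**Lemma 3.2.** *Let $w$ be $R$-valued and defined modulo an integer whose prime factors lie in $\Sigma$. Then $P_\Sigma\mathcal E_w$ lies in the $R$-span $\mathcal M$ of the translates of $\mathcal E$ by $\mathrm{GSp}_4(\mathbb Z[1/\Sigma])^+$.*

*Proof.* Let $L=\gamma\mathbb Z^4$, where $\gamma$ has multiplier $\mu$. For a line $\lambda$, write $L\cap\lambda=c\,(\mathbb Z^4\cap\lambda)$. Let $\bar L$ be the image of $L\cap\lambda^\perp$ in $\lambda^\perp/\lambda$. We may choose $\gamma$ to stabilize $\lambda$, and then

$$\gamma_*\mathcal E_{\gamma^{-1}\lambda}=\mu^{k/2}c^{-k}\,\mathcal E_\lambda(\bar L).$$

Here $\mathcal E_\lambda(\bar L)$ is obtained from $\mathcal E_\lambda$ by replacing $f$ with its normalized translate attached to the homothety class of $\bar L$. Summing over the $\ell+1$ neighbours of $\bar L$ at $\ell$ multiplies it by $\alpha=\ell^{1-\kappa/2}a_\ell$.

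We use induction on $\Sigma=\Sigma'\sqcup\{\ell\}$. Fix a function $w'$ as in the lemma for $\Sigma'$. If $L$ equals $\mathbb Z^4$ away from $\ell$, the induction hypothesis gives

$$\Theta_L:=P_{\Sigma'}\sum_\lambda w'(\lambda)\,c^{-k}\,\mathcal E_\lambda(\bar L)\in\mathcal M.$$

For $x\in\mathbb P^3(\mathbb F_\ell)$, let $C_x$ be the part of $\Theta_{\mathbb Z^4}$ with $\lambda\equiv x$. For an isotropic plane $\Pi\supset x$, let $C_{x,\Pi}$ be the same sum with $\overline{\mathbb Z^4}$ replaced by the index $\ell$ sublattice given by $\Pi/x$. Thus $\sum_\Pi C_{x,\Pi}=\alpha C_x$.

Put $X=\ell^{-k}$ and $Y=\ell X$. On families indexed by $\mathbb P^3(\mathbb F_\ell)$, define $(J\xi)_y=\sum_{x\not\perp y}\xi_x$. Put

$$N=(1+XJ)C,\qquad M_y=\sum_{x\perp y,\ x\ne y}C_{x,\,x+y}.$$

*First relation.* If $L$ is the preimage of an isotropic plane $\Pi$, then
$$\Theta_L=\sum_{x\subset\Pi}C_{x,\Pi}+X\sum_{x\not\subset\Pi}C_{x,\;x+(\Pi\cap x^\perp)}.$$
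Summing over the planes $\Pi\supset y$ gives
$$B_y:=\alpha N_y+(1+Y)M_y\in\mathcal M.$$

*Second relation.* We sum over the $\ell+1$ self-dual lattices containing the preimage $L_y$ of $y^\perp$. Work at $\ell$, with $y=e_1$. These lattices are $L=L_1\oplus\langle e_2,e_2'\rangle$, where $L_1$ contains $K=\langle e_1,\ell e_1'\rangle$ with index $\ell$. Let $v=(v_1,v_2)$ generate $\lambda\cap L_y$, and let $x$ be the reduction of $\lambda$.

- Suppose $x\perp y$ and $x\ne y$. Then $v_2$ is primitive, $c=1$ and $\bar L\cong L_1$. So $\bar L$ runs over the neighbours of $K$, and the contribution is $\alpha C_{x,x+y}$.
- Otherwise $\ell\mid v_2$. Then $\overline{L_y}$ is already unimodular, so all the $\bar L$ coincide. Exactly one $L$ contains $v/\ell$. The contribution is $(1+Y)C_x$ if $x\not\perp y$, and $X^{-1}(1+Y)C_y$ if $x=y$.

Multiplying by $X$, we get
$$A_y:=(1+Y)N_y+\alpha XM_y\in\mathcal M.$$

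*Elimination.* We work modulo $R\sum_xC_x\subset\mathcal M$. There are $\ell^3$ points not orthogonal to a given point, and $\ell^3-\ell^2$ points orthogonal to neither of two distinct points. Hence $J^2C\equiv\ell^2C$.

The coefficient of $C_{x,\Pi}$ in $(JM)_y$ is $0$ if $y\subset\Pi$. It is $\ell$ if $y\not\subset\Pi$ and $x\perp y$, and it is $\ell-1$ if $x\not\perp y$. Hence $JM\equiv-\ell\alpha C-\ell M-\alpha JC$. It follows that
$$(1-XJ)N\equiv(1-Y^2)C,\qquad(1-XJ)M\equiv B-(1-Y)\alpha C.$$
Therefore
$$(1-XJ)A-\alpha XB\equiv(1-Y)\big((1+Y)^2-\alpha^2X\big)\,C=L_\ell(k-1,f,\mathrm{St})^{-1}\,C.$$
This proves the lemma when the $\ell$-part of $w$ is defined modulo $\ell$.

*Higher powers of $\ell$.* Translating the case $x=e_2$ by $\mathrm{diag}(1,\ell^{-s},1,\ell^s)$ gives, up to the unit $\ell^{sk}$, the indicator function of the lines
$$\langle e_2+x_1e_1+x_2e_1'+x_3e_2'\rangle,\qquad x_1,x_2\in\ell^{s+1}\mathbb Z_\ell,\quad x_3\in\ell^{2s+1}\mathbb Z_\ell.$$
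Indeed, each such line is the image of $\lambda_0$ under an element of the opposite unipotent radical that preserves both $\mathbb Z_\ell^4$ and its translate.

The $\mathrm{Sp}_4(\mathbb Z)$-translates of this set are the classes of an equivalence relation on primitive vectors: $v$ and $v'$ are proportional modulo $\ell^{s+1}$, and $\langle v,v'\rangle\equiv0\pmod{\ell^{2s+1}}$. These partitions become arbitrarily fine as $s$ grows, which completes the induction. ∎

## 4. Integral coherent cohomology

For $N\ge3$ prime to $p$, let $\mathcal X_N/R$ be Igusa's smooth toroidal compactification of the Siegel threefold of full level $N$. Let $D$ be its boundary. The bundles $\mathbb E$ and $\mathcal W$ extend canonically. Let $X(N)$ be the modular curve, $\omega$ its Hodge bundle and $\mathcal C$ its cuspidal divisor. We use the following standard descriptions ([Ig], [FC, Ch. IV]).

**(G1)** The components $D_v$ of $D$ are indexed by the primitive vectors $\pm v\in(\mathbb Z/N)^4$. Distinct $D_v$ and $D_{v'}$ meet only if $v,v'$ span an isotropic summand of rank two. Each $\varpi:D_v\to X(N)$ is the universal generalized elliptic curve, and the other components cut out $\varpi^{-1}\mathcal C$. The bundle $\mathbb E|_{D_v}$ is an extension of $\mathcal O$ by $\varpi^*\omega$.

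**(G2)** Up to $\mathrm{Sp}_4(\mathbb Z)$, local coordinates at the boundary are
$$q_1=e((\tau_1+z)/N),\qquad q_2=e((\tau_2+z)/N),\qquad q_3=e(-z/N).$$

**(G3)** The closure $\mathcal Y$ of the locus $z=0$ is a relative divisor isomorphic to $X(N)^2$. It has local equation $q_3=1$ and normal bundle $\omega^{-1}\boxtimes\omega^{-1}$. The $D_v$ with $v\in\langle e_2,e_2'\rangle$ cut out $X(N)\times\mathcal C$ on it. The remaining components cut out $\mathcal C\times X(N)$.

Let $\Xi$ be a $\bar\partial$-closed $\mathcal W^\vee$-valued $(3,2)$-form of level $N$ and uniform moderate growth. By [H1, §§2–3], it defines a class in $H^2(\mathcal X_{N,\mathbb C},\mathcal W^\vee\otimes\Omega^3(\log D))$, compatibly with Hecke translation. Serre duality pairs this class with $H^1(\mathcal W(-D))$. Up to a constant independent of $N$, the pairing is
$$\Xi(c)=\int_{\mathcal X_N(\mathbb C)}\Xi(\beta),$$
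where $\beta$ is a Dolbeault representative of $c$.

Call $\Xi$ *integral at level $N$* if $\Xi(c)\in R$ for all $c\in H^1(\mathcal X_N,\mathcal W(-D))$. By duality over $R$, this means that a fixed multiple of its class comes from integral cohomology. Pullback and prime-to-$p$ Hecke translation preserve the integral cohomology of canonical extensions [FC, Chs. VI–VII]. So integrality is preserved by raising the level and by such translations.

**Lemma 4.1.** *On $D_v$ we have $\varpi_*\mathcal W=\omega^\kappa$ and $R^1\varpi_*\mathcal W=\omega^{3-k}$. Consequently $H^1(D_v,\mathcal W(-\varpi^{-1}\mathcal C))=0$.*

*Proof.* The extension class of $\mathbb E|_{D_v}$ gives a section of $\omega\otimes R^1\varpi_*\mathcal O=\mathcal O_{X(N)}$, that is, a constant. Over a cusp, $\mathbb E$ is attached to the character lattice of a torus. The monodromy of this lattice around the $N$-gon is $\left(\begin{smallmatrix}1&N\\0&1\end{smallmatrix}\right)$. So the constant is a unit.

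The graded pieces of $\mathcal W|_{D_v}$ are $\mathrm{gr}_i=\varpi^*\omega^{i+4-k}$ for $0\le i\le n$. The connecting map $\varpi_*\mathrm{gr}_i\to R^1\varpi_*\mathrm{gr}_{i+1}$ is $n-i$ times this unit. It is an isomorphism for $i<n$, since $n<p$. Only $\varpi_*\mathrm{gr}_n$ and $R^1\varpi_*\mathrm{gr}_0$ survive.

The last assertion follows from the Leray spectral sequence, because $H^1(\omega^\kappa(-\mathcal C))=H^0(\omega^{3-k}(-\mathcal C))=0$. ∎

The next lemma is a special case of the cone conjecture studied in [GK]. We prove it directly.

**Lemma 4.2.** *$H^0(\mathcal X_{3,\overline{\mathbb F}_p},\mathcal W)=0$. Hence $H^1(\mathcal X_3,\mathcal W)$ is torsion-free.*

*Proof.* Let $F=\sum_{T\ge0}a(T)(u)\,e(\mathrm{tr}\,TZ)$ be a section. Let $B=\left(\begin{smallmatrix}1&1\\0&M\end{smallmatrix}\right)$ with $p\nmid M$. Translate $F$ by $\mathrm{diag}(B,{}^tB^{-1})$, restrict to $z=0$, and take the coefficient of $u_2^n$. The result has weight $4-k<0$ in $\tau_1$, so it vanishes:
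$$\sum_Ta(T)(1,M)\;e\big(t_{11}\tau_1+(t_{11}+2Mt_{12}+M^2t_{22})\tau_2\big)=0.$$

Fix $T_0$. By semidefiniteness, the matrices $T$ with the same two exponents as $T_0$ lie in a finite set independent of $M$. For large $M$, only $T_0$ remains. So $a(T_0)(1,M)=0$ for all $M\in\mathbb F_p^\times$. Since $n<p-1$, we get $a(T_0)=0$. The $q$-expansion principle gives $F=0$. ∎

The group $G_3=\mathrm{Sp}_4(\mathbb F_3)$ has order prime to $p$. Put $\mathcal A=H^1(\mathcal X_3,\mathcal W(-D))^{G_3}$. Let $H^1_!$ be the image of $\mathcal A\otimes\mathbb C$ in $H^1(\mathcal X_{3,\mathbb C},\mathcal W)$. Both are $\mathcal H$-modules.

**Proposition 4.3.** *If $T\in\mathcal H$ annihilates $H^1_!$, then $\theta_f(T)\,\mathcal E/\Omega_f$ is integral at level $3$.*

*Proof.* Since $\mathcal E$ is $G_3$-invariant, it suffices to test on $c\in\mathcal A$. By Lemma 4.2, $Tc$ maps to zero in $H^1(\mathcal X_3,\mathcal W)$. So $Tc=\partial s$ for some $s\in H^0(D,\mathcal W)^{G_3}$.

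By Lemma 4.1, $s$ is given on every $D_v$ by one level one form $h\in M_\kappa(R)$. Where two components meet, their subbundles $\omega^\kappa\subset\mathcal W$ are distinct. So $h$ is a cusp form.

Extend $s$ to an invariant smooth section $\tilde s$, using local holomorphic lifts and a partition of unity. Then $\bar\partial\tilde s$ represents $\partial s$. Near the boundary, $\tilde s$ is a sum of translates of $h(\tau_1)u_1^n$ and a smooth section of $\mathcal W(-D)$. So it is bounded in the invariant metric. This gives
$$\tilde s(Z)\big(1,\mathrm{Im}(z)/y_1\big)=O\big(y_1^{-\kappa/2}t^{(k-4)/2}\big).$$
The left side therefore tends to $0$ as $t\to0$. It tends to $h(\tau_1)$ as $t\to\infty$.

As $\bar\partial\tilde s$ decreases rapidly, we may unfold $\int\mathcal E(\bar\partial\tilde s)$. Stokes' theorem in $\tau_2$ leaves only the term $h(\tau_1)$. Integration in $z$ contributes $y_1$ times a unit, and integration in $\tau_1$ then gives
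$$\mathcal E(\partial s)\sim\langle h,f\rangle\in\Omega_fR.$$
The Hecke operators are self-adjoint for the pairing, so $\theta_f(T)\mathcal E(c)=\mathcal E(Tc)\in\Omega_fR$. ∎

## 5. A period of the Eisenstein form

Take $\Sigma$, $\chi$, $\eta$ and $N_0$ as in §2.3, with $m$ large. Put

$$g_1=g_\chi,\qquad g_2=\tfrac12L(0,\bar\eta)+\sum_{r\ge1}\sum_{d\mid r}\bar\eta(d)\,e(r\tau).$$

In $g_2$, the character $\bar\eta$ is taken primitive. These forms have weights $\nu+1$ and $1$, and characters $\eta$ and $\bar\eta$. Their coefficients $b_1(r)$ and $b_2(r)$ lie in $R$.

Define $w(\lambda)=\eta(x_1/x_2)$ if a primitive generator of $\lambda$ is congruent to $x_1e_1+x_2e_2$ modulo $N_0$, with $x_1,x_2$ units. Otherwise put $w(\lambda)=0$. Set

$$\mathcal G=\frac{g_1(\tau_1)\,g_2(\tau_2)\,u_1^{\kappa-2}u_2^{k-2}}{2\pi iz},\qquad\mathcal Z=\int_{\Gamma_0(N_0)^2\backslash\mathfrak H^2}\ \oint_{z=0}\mathcal E_w(\mathcal G).$$

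Here $\oint$ is the limit of the integrals over small circles around $z=0$. The character of $w$ cancels those of $g_1$ and $g_2$, so the integrand is invariant.

**Proposition 5.1.** *The integral converges absolutely, and $P_\Sigma\mathcal Z\sim\Omega_f/\Lambda_f$.*

*Proof.* The $\Gamma_0(N_0)^2$-orbits on the support of $w$ are represented by the lines $\langle-m_2e_1+m_1e_2\rangle$, where $m_1,m_2>0$ are coprime to each other and to $N_0$. Up to signs, each stabilizer is the group of integral translations.

To obtain the corresponding $\mathcal E_\lambda$, pull back (3.1) by $Z\mapsto AZ\,{}^tA$, where $A\in\mathrm{SL}_2(\mathbb Z)$ has first row $(m_1,m_2)$. On $z=0$ this has the following effect:

- $\tau_1$ becomes $\tau=m_1^2\tau_1+m_2^2\tau_2$, whose imaginary part we call $y$;
- the polynomial is evaluated at $(m_1y_1/y,\;m_2y_2/y)$;
- $d\bar\tau_1\,d\bar z$ becomes $m_1m_2\,d\bar\tau_1\,d\bar\tau_2$.

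Up to sign and a power of $2$, the unfolded integral is therefore

$$\sum_{m_1,m_2}\eta\Big(\frac{m_2}{m_1}\Big)m_1^{\kappa-1}m_2^{k-1}\int_{(\mathbb Z\backslash\mathfrak H)^2}\overline{f(\tau)}\,g_1(\tau_1)g_2(\tau_2)\,y^{1-k}y_1^{\kappa-2}y_2^{k-2}\,dx_1dy_1dx_2dy_2.$$

To justify the unfolding, use the bounds $|f|\ll y^{-\kappa/2}e^{-y}$, $|g_1|\ll y_1^{-(\nu+1)/2}$ and $|g_2|\ll1+y_2^{-1}$, and substitute $s_i=m_i^2y_i$. The resulting integral converges because $k>5$. Each term is $O(m_1^{2-k}m_2^{3-k})$, so the sum converges absolutely.

Now integrate in $x_1,x_2$ and use
$$\int_0^\infty\!\!\int_0^\infty e^{-4\pi r(s_1+s_2)}\frac{s_1^{\kappa-2}s_2^{k-2}}{(s_1+s_2)^{k-1}}\,ds_1ds_2=\frac{\Gamma(\kappa-1)^2\,\Gamma(k-1)}{\Gamma(\kappa+k-2)\,(4\pi r)^{\kappa-1}}.$$
The gamma values are units. Hence

$$\mathcal Z\sim\pi^{1-\kappa}\sum_{r,m_1,m_2}\frac{\eta(m_2/m_1)\,a_r\,b_1(rm_1^2)\,b_2(rm_2^2)}{r^{\kappa-1}m_1^{\kappa-1}m_2^{k-1}}.$$

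Only $r$ prime to $\Sigma$ contribute, so the sum is an Euler product over $\ell\notin\Sigma$. It is of the type used by Garrett [Ga].

Let $A_0,A_1,A_2\in\mathrm{SL}_2(\mathbb C)$ be the Satake matrices of $f,g_1,g_2$, rescaled using inverse square roots of $\eta(\ell)^{\pm1}$. Let $\mathrm{ch}_j$ be the character of $\mathrm{Sym}^j$, and put $U=\ell^{(1-k)/2}$. The Euler factor is

$$\sum_{\substack{r,i,j\ge0\\ \min(i,j)=0}}\mathrm{ch}_r(A_0)\,\mathrm{ch}_{r+2i}(A_1)\,\mathrm{ch}_{r+2j}(A_2)\,U^{r+2i+2j}=\frac{\det(1-U^2\,\mathrm{Sym}^2A_0)}{\det(1-U\,A_0\otimes A_1\otimes A_2)}.$$

This identity expresses the decomposition of polynomials on $2\times4$ matrices under $\mathrm{GL}_2\times\mathrm O_4$ [KV]. They form the tensor product of the invariants and the harmonics. The invariants are the symmetric algebra on $\mathrm{Sym}^2$. The harmonics contain each $\mathrm{GL}_2$-type $(r+i,i)$ once. On $\mathrm{SO}_4$, its partner is $\mathrm{Sym}^{r+2i}\boxtimes\mathrm{Sym}^r$, together with the swapped representation if $i>0$.

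The denominator gives the triple product $L$-function, which factors because $g_2$ is Eisenstein. Since $\chi\bar\eta=\epsilon\bar\chi$, we obtain

$$\mathcal Z\sim\pi^{1-\kappa}\,\frac{L^\Sigma(\kappa-1,f\times g_\chi)\;L^\Sigma(\kappa-1,f\times g_{\epsilon\bar\chi})}{P_\Sigma\,L(k-1,f,\mathrm{St})}.$$

Both $\chi$ and $\epsilon\bar\chi$ are primitive modulo $3^{m!}$. By Proposition 2.3,
$$P_\Sigma\mathcal Z\sim\frac{\pi^{\kappa+2k-3}\,\Omega_f^2}{L(k-1,f,\mathrm{St})}=\frac{\Omega_f}{\Lambda_f}.\qquad∎$$

**Proposition 5.2.** *Let $N$ be a multiple of $N_0$ with prime factors in $\Sigma$, and let $a\in\mathbb C$. If $a\mathcal E_w$ is integral at level $N$, then $a\mathcal Z\in R$.*

*Proof.* Let $D'$ be the sum of the $D_v$ with $v\in\langle e_2,e_2'\rangle$, and put $D''=D-D'$. By (G1), the components of $D'$ are disjoint. By Lemma 4.1, $H^1(D',\mathcal W(-D''))=0$. Hence the map

$$H^1(\mathcal X_N,\mathcal W(-D))\longrightarrow H^1(\mathcal X_N,\mathcal W(-D''))\tag{5.1}$$

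is surjective over $R$.

*Decay.* Let $\beta$ be a smooth form on $\mathcal X_N(\mathbb C)$ with values in $\mathcal W(-D'')$. In the coordinates (G2), put $t_i=\max(1,-\log|q_i|)$. The invariant norms of canonical frames and their duals are bounded by powers of $\max t_i$. We claim that

$$|\mathcal E_w|\,|\beta|=O\big((\max t_i)^{-A}\big)\quad\text{for every }A.\tag{5.2}$$

If the largest $t_i$ belongs to a component of $D''$, then $\beta$ decays exponentially in it, and (5.2) is clear.

Otherwise we may suppose that the largest is $t_2$ and that it belongs to $D'$. The other boundary components through the point then lie in $D''$. We are in a Siegel set with $y_2\asymp t_2$ and $y_1\asymp\max(t_1,t_3)$. The function $w$ vanishes on the lines belonging to $D'$, so the constant term is zero by Lemma 3.1. Approximation by the constant term [MW, I.2.10] gives
$$|\mathcal E_w|\ll_Ay_2^B(y_1/y_2)^A$$
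for a fixed $B$ and every $A$. Also $|\beta|\ll y_2^Be^{-\varepsilon y_1}$ for some $\varepsilon>0$. This proves (5.2).

By (5.2), Stokes' theorem has no boundary terms along $D$. So integration against $\mathcal E_w$ is a well-defined functional on $H^1(\mathcal W(-D''))$, compatible with (5.1). Since (5.1) is surjective, $a\mathcal E_w$ takes values in $R$ on $H^1(\mathcal X_N,\mathcal W(-D''))$.

*An integral class.* By (G3), the bundle $\mathcal W(\mathcal Y-D'')|_{\mathcal Y}$ has the direct summand $\omega^{\nu+1}(-\mathcal C)\boxtimes\omega$. Since $g_1$ is cuspidal, $g_1\boxtimes g_2$ is an integral section of it. Up to a unit, this section is the polar part $\mathcal G$. Let $c\in H^1(\mathcal X_N,\mathcal W(-D''))$ be its coboundary for the sequence
$$0\to\mathcal W(-D'')\to\mathcal W(\mathcal Y-D'')\to\mathcal W(\mathcal Y-D'')|_{\mathcal Y}\to0.$$

The class $c$ is represented by $\bar\partial\tilde{\mathcal G}$, where $\tilde{\mathcal G}$ is glued from local meromorphic lifts by a partition of unity. Apply Stokes' theorem to $\mathcal E_w(\tilde{\mathcal G})$. The pole along $\mathcal Y$ is locally integrable and transversal to $D$. So by (5.2), only the residue along $\mathcal Y$ contributes, and
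$$\mathcal E_w(c)\sim\deg\big(X(N)\to X_0(N_0)\big)^2\,\mathcal Z.$$
This degree is prime to $p$, because $p\nmid6\ell_0(\ell_0-1)$. Hence $a\mathcal Z\in R$. ∎

**Corollary 5.3.** *If $T\in\mathcal H$ annihilates $H^1_!$, then $\theta_f(T)\in\Lambda_fR$.*

*Proof.* Put $a=\theta_f(T)/\Omega_f$. By Proposition 4.3, $a\mathcal E$ is integral. By Lemma 3.2, $aP_\Sigma\mathcal E_w$ is integral at some level $N$ as in Proposition 5.2. Propositions 5.1 and 5.2 then give $\theta_f(T)/\Lambda_f\sim aP_\Sigma\mathcal Z\in R$. ∎

Condition $(*)$ has not been used so far.

## 6. Proof of the Theorem

Interior coherent cohomology is represented by square-integrable harmonic forms [H1, H2]. So $H^1_!$ is a semisimple $\mathcal H$-module. Each of its eigensystems comes from a discrete automorphic representation of $\mathrm{PGSp}_4$ of level one, with infinitesimal character $(\kappa-1,k-2)$. By Arthur's classification and multiplicity formula ([A]; see [CL, §9.1]), there are three possibilities.

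1. The parameter is cuspidal on $\mathrm{GL}_4$. Then the eigensystem also occurs in $S_{k,\nu}$.
2. We have $\nu=0$ and the parameter is of Saito–Kurokawa type. Since $k$ is even, the eigensystem again occurs in $S_{k,\nu}$.
3. The parameter is endoscopic. Then the $T(\ell)$-eigenvalue is $a_\ell(h_1)+\ell^{k-2}a_\ell(h_2)$, for level one cuspidal eigenforms $h_1,h_2$ of weights $2k+\nu-2$ and $\nu+2$.

We first show that no system of type 3 is congruent to $\theta_f$. If one were, then up to semisimplification
$$\bar\rho_{h_1}\oplus\bar\rho_{h_2}\,\chi_{\rm cyc}^{k-2}\cong\bar\rho_f\oplus\bar\rho_f\,\chi_{\rm cyc}^{k-2}.$$

If $\bar\rho_f$ is irreducible, then $\bar\rho_{h_1}$ is one of the two summands on the right. Comparing determinants gives $(p-1)\mid(k-2)$, which is false.

If $\bar\rho_f$ is reducible, so are $\bar\rho_{h_1}$ and $\bar\rho_{h_2}$. A level one cuspidal eigenform of weight $j<p$ is residually reducible only if $p$ divides the numerator of $B_j$ [SD, Ri]. So $p$ divides all three Bernoulli numbers, contrary to $(*)$.

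**Proof of (b).** Let $T$ annihilate $S_{k,\nu}$. For each system $\theta$ of type 3, choose $T_\theta$ with $\theta(T_\theta)\not\equiv\theta_f(T_\theta)$. Then $T\prod_\theta(T_\theta-\theta(T_\theta))$ annihilates $H^1_!$. The map $\theta_f$ sends the extra factors to units. By Corollary 5.3, $\theta_f(T)\in\Lambda_fR$.

**Proof of (c).** Choose $T_i$ attaining the minimum $d_i$. The operator $\prod_i(T_i-\theta_i(T_i))$ annihilates $S_{k,\nu}$. Its image under $\theta_f$ has valuation $\sum d_i$, so (b) gives the inequality. Compare [BKK].

**Proof of (a).** By (c), some eigenform $F\in S_{k,\nu}$ is congruent to $[f]$ away from $p$. It remains to treat the operators at $p$. By Chebotarev and Brauer–Nesbitt, the spin representation $\rho_F$ and the representation $\rho_f\oplus\rho_f\chi_{\rm cyc}^{k-2}$ have the same residual semisimplification.

Both are crystalline at $p$, with Hodge–Tate weights in $[0,2k+\nu-3]\subset[0,p-2]$. Their crystalline Frobenius polynomials are the spin Euler polynomials of $F$ and $[f]$ at $p$. This is [Sc] for elliptic forms and their lifts, and [CH], applied to the transfer to $\mathrm{GL}_4$, for the remaining $F$.

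In this range, the Fontaine–Laffaille functor on torsion objects is exact and fully faithful, and its image is closed under subquotients [FL]. So the Frobenius polynomial modulo $\mathfrak m$ depends only on the residual semisimplification. The Euler polynomials of $F$ and $[f]$ are therefore congruent at $p$ as well. The Euler polynomials determine the eigenvalues of all $T(m)$ by integral formulas, which proves (a). ∎
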